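\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathfrak M}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1}\quad}
\renewcommand{\labelenumi}{{\rm (\arabic{enumi})}}

\title{Obstructed families of curves on a $3$-fold:\\
{\Large The optimal number of moduli\\
and Hom schemes of general curves}}
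\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On any smooth complex projective $3$-fold, a generically non-reduced component
of the Hilbert scheme of smooth curves of genus $g$ has at most $2g+4$ moduli,
and at most $2g+3$ if $g\ge 11$. The latter bound is attained. Such a component
can dominate $\MM_g$, $g\ge1$, exactly when $g\le 6$. We also prove that the
scheme of morphisms of degree $d$ from a general curve of genus $g$ to a smooth
cubic $3$-fold has a generically non-reduced component if and only if $(g,d)$ is
$(5,8)$ or $(6,9)$.
\end{abstract}

\section{Introduction}

Let $V$ be a smooth projective $3$-fold and $W$ an irreducible component of the
Hilbert scheme $\Hilb^{sc}V$ of smooth connected curves on $V$. Let $C$ be a
general member of $W$ and $g$ its genus. The vanishing $H^1(N_{C/V})=0$ holds if
and only if $W$ is generically smooth of the expected dimension $(-K_V.C)$.
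We ask how general the abstract curve $C$ can be when this fails. The
{\em number of moduli} $\nu(W)$ is the dimension of the image of $W$ in the moduli
space $\MM_g$.

Mukai and Nasu \cite{MN} constructed generically non-reduced components on many
uniruled $3$-folds from curves lying on an intermediate surface. Their basic
example is the first of the following two. In both, $V$ is a smooth cubic
$3$-fold, and $S$ is a general hyperplane section, written as the blow-up of
$\PP^2$ with line class $h$ and exceptional curves $E_1,\dots,E_6$.

\begin{ex}\label{ex:5}
The smooth members of $|6h-2(E_1+\dots+E_5)|$ have genus $5$ and degree $8$.
As $S$ moves they form a family of dimension $16$.
\end{ex}

\begin{ex}\label{ex:6}
The smooth members of $|6h-2(E_1+\dots+E_4)-E_5|$ have genus $6$ and degree $9$.
As $S$ moves they form a family of dimension $18$.
\end{ex}

Both families give generically non-reduced components which dominate $\MM_g$
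(\S\ref{sec:end}). Our first theorem bounds the number of moduli of all such
components, independently of $V$ and of the degree.

\begin{thm}\label{thm:moduli}
\begin{enumerate}
\item Let $W$ be a component of $\Hilb^{sc}V$ of genus $g\ge2$, where $V$ is any
smooth projective $3$-fold. If $H^1(N_{C/V})\ne0$ for its general member, then
$\nu(W)\le 2g+4$. If moreover $g\ge 11$, then $\nu(W)\le 2g+3$.
\item For every $g\ge6$ there are a rigid rational $3$-fold $V$ and a generically
non-reduced component $W$ of $\Hilb^{sc}V$ of genus $g$ with $\nu(W)=2g+3$.
\end{enumerate}
\end{thm}

For curves with general moduli we obtain a theorem of Gieseker--Petri type on all
$3$-folds, with the exact range of genera.

\begin{thm}\label{thm:petri}
\begin{enumerate}
\item Let $V$ be any smooth projective $3$-fold and $W$ a component of
$\Hilb^{sc}V$ dominating $\MM_g$. If $g\ge7$, then $W$ is generically smooth. If
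$g\ge 8$, then it also has the expected dimension.
\item For each $g$ with $1\le g\le6$ there is a $3$-fold $V$ such that $V$ and all
its small deformations carry a generically non-reduced component dominating
$\MM_g$. For $g=7$ there is a $3$-fold carrying a component which dominates
$\MM_7$ and has more than the expected dimension.
\end{enumerate}
\end{thm}

The first non-reduced component of $\Hilb^{sc}\PP^3$ is due to Mumford
\cite{Mumford}. Nasu has continued \cite{MN} on del Pezzo $3$-folds \cite{N2}, on
prime Fano $3$-folds \cite{N4}, and for curves on intersections of quadrics
\cite{N26}. Vakil \cite{Vakil} showed that all singularities occur on Hilbert
schemes of curves in projective spaces. These works produce bad components. In
the opposite direction, Gieseker's theorem \cite{Gieseker} contains the vanishing
$H^1(N_{C/\PP^3})=0$ for nondegenerate curves with general moduli. Lehmann, Riedl
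and Tanimoto \cite{LRT} describe the non-free curves of fixed genus and large
degree on a Fano variety.

Let $\Hom_d(X,V)$ be the scheme of morphisms of degree $d$ from a curve $X$ to
$V$. Problem 1.4 of \cite{MN} asks whether it is generically smooth when both $X$
and $V$ are general in moduli. Theorem~\ref{thm:petri} answers this for
embeddings of curves of positive genus into $3$-folds. The counterexample
\cite[Theorem 1.5]{MN} is the case $(g,d)=(5,8)$ of the next theorem, for a general
cubic or the Fermat cubic. The restriction on the cubic in that case is removed by
a theorem of Beauville \cite{Beauville}, which we also use. We treat all genera,
all degrees and all morphisms.

\begin{thm}\label{thm:cubic}
Let $V\subset\PP^4$ be any smooth cubic $3$-fold, $X$ a general curve of genus
$g\ge0$, and $d\ge1$. Then $\Hom_d(X,V)$ has a generically non-reduced component if
and only if $(g,d)=(5,8)$ or $(6,9)$.
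\end{thm}

On other $3$-folds, morphisms which are not embeddings give counterexamples in
every positive genus.

\begin{prop}\label{prop:allg}
Let $V$ be the blow-up of a smooth quadric $3$-fold along a line, a rigid Fano
$3$-fold. For every curve $X$ of genus $g\ge1$, the scheme $\Hom(X,V)$ has
infinitely many generically non-reduced components.
\end{prop}

In \cite{MN} the intermediate surface is a hypothesis. Our main tool shows that
in a large family it is forced to exist. Families of curves and their normal
sheaves $N_f$ are defined in \S\ref{sec:general}.

\begin{thm}\label{thm:surface}
Let $W$ be a family of curves on a smooth projective $3$-fold $V$. Suppose that for
a general member $f:C\to V$ the sheaf $N_f$ has a quotient line bundle $Q$ with
$$\dim W\ge 2h^0(Q)+2 .$$
Then, after replacing $W$ by a variety \'etale over it, there is a smooth morphism
$W\to B$ such that the curves of each fiber sweep out a surface. The tangent
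planes of this surface along $C$ are given by $\ker(f^*T_V\to Q)$, and the tangent
space of $B$ injects into $H^0(Q)$.
\end{thm}

For rational curves, the idea that an unbalanced normal bundle produces a surface
appears in Shen \cite{Shen}. The moduli of curves moving in one linear system on a
surface were bounded by Castorena and Ciliberto \cite{CC}; in our situation the
surface moves as well.

Theorem~\ref{thm:surface} is proved in \S\ref{sec:surfaces}.
Theorems~\ref{thm:moduli} and \ref{thm:petri} and Proposition~\ref{prop:allg} are
proved in \S\ref{sec:hilb}, except for the examples of genus $5$ and $6$. These and
Theorem~\ref{thm:cubic} are the subject of \S\ref{sec:hom}.

The ground field is $\mathbb C$. A general point means a point outside countably
many proper closed subsets. For the Brill--Noether theorem and standard facts on
curves we refer to \cite{ACGH}. In particular a general curve of genus $g$ has
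gonality at least $(g+2)/2$, and its line bundles satisfy $h^0h^1\le g$.

\section{Existence of intermediate surfaces}\label{sec:surfaces}

\subsection{General theory}\label{sec:general}

A {\em family of curves} on a smooth projective variety $V$ consists of a smooth
irreducible variety $W$, a smooth projective morphism $\pi:\mathcal C\to W$ with
connected fibers of genus $g$, and a morphism $F:\mathcal C\to V$. We require that
each member $f:C\to V$ be birational onto its image, and that each image occur
only finitely many times. We freely replace $W$ by a variety \'etale over it.

Put $N_f=f^*T_V/T_C$, and let $\bar N_f$ be its quotient by torsion. At a general
point $w$ the characteristic map
\begin{equation}\label{eq:char}
T_wW\longrightarrow H^0(\bar N_f)
\end{equation}
is injective ({\it cf}.\ \cite{AC}). Otherwise its kernel would contain a nonzero
local vector field. Over an integral curve of this field $dF$ would have rank one,
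so the image curve would be constant.

\begin{lem}\label{lem:onsurface}
Let a smooth projective surface $S$ carry a family of curves of dimension
$m\ge g+1$, and put $k=(-K_S.C)$. Then $H^1(N_f)=0$ for a general member,
$m\le g-1+k$, and $S$ is birationally ruled.
\end{lem}

\begin{proof}
The line bundle $\bar N_f$ has at least $m>g$ sections, so it is nonspecial. Its
degree is at most $2g-2+k$. This gives the first two assertions. In particular
$k>0$. Since the curves cover $S$, its Kodaira dimension is $-\infty$.
\end{proof}

\begin{lem}\label{lem:hopf}
Let $P$ be a bundle of rank two on a curve. If $U\subset H^0(P)$ generates $P$ at a
general point, then $\dim U\le h^0(\det P)+1$.
\end{lem}

\begin{proof}
Let $A\subset P$ be the line subbundle generated by a nonzero element of $U$, and
put $U_1=U\cap H^0(A)$. Both $U_1$ and $U/U_1\subset H^0(P/A)$ are nonzero. The
multiplication $U_1\times U/U_1\to H^0(\det P)$ has no zero divisors. Hopf's lemma
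gives $\dim U_1+\dim U/U_1-1\le h^0(\det P)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:surface}}

Put $q=h^0(Q)$. Using the relative Quot scheme, we may assume that the quotients
fit into a surjection $\eta:F^*T_V\to\mathcal Q$ which kills $T_{\mathcal C/W}$.
We may also assume that
$$\mathcal D=\ker(T_W\to\pi_*\mathcal Q)$$
is a subbundle. Its rank is at least $\dim W-q\ge q+2$. Let
$\tilde{\mathcal D}\subset T_{\mathcal C}$ be its inverse image.

\step{1} {\em $\mathcal D$ is integrable.}

Let $Y$ be the $5$-fold of lines in the cotangent spaces of $V$, with its contact
form $\vartheta:T_Y\to\OO_Y(1)$. The kernel $\mathcal H$ of $\vartheta$ has rank
$4$, and the Lie bracket induces a nondegenerate form
$\omega:\bigwedge^2\mathcal H\to\OO_Y(1)$. The quotient $\eta$ lifts $F$ to a
morphism $\psi:\mathcal C\to Y$ with $\psi^*\OO_Y(1)=\mathcal Q$ and
$\psi^*\vartheta=\eta\circ dF$. Thus $d\psi$ maps $\tilde{\mathcal D}$ into
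$\mathcal H$, and
\begin{equation}\label{eq:bracket}
(\psi^*\vartheta)([u,v])=\omega(d\psi(u),d\psi(v))
\end{equation}
for local sections $u,v$ of $\tilde{\mathcal D}$.

On a general fiber $C=C_w$, let $A\subset\psi^*\mathcal H|_C$ be the line
subbundle generated by $d\psi(T_C)$. Suppose that $u$ is vertical and that $v$
lifts a section of $\mathcal D$. Then $[u,v]$ is vertical, so \eqref{eq:bracket}
shows $d\psi(v)\in A^\perp$. We obtain a linear map
$$\mathcal D_w\longrightarrow H^0(C,P),\qquad P=A^\perp/A .$$
It is injective, because its composite with the projection $P\to\bar N_f$ is
\eqref{eq:char}. The form $\omega$ identifies $\det P$ with $Q$. Since
$\dim\mathcal D_w\ge q+2$, Lemma~\ref{lem:hopf} shows that $\mathcal D_w$ generates
a subsheaf of rank one. Hence $\omega$ vanishes on $d\psi(\tilde{\mathcal D})$. By
\eqref{eq:bracket}, $\mathcal D$ is closed under brackets.

\step{2} {\em The Zariski closure $\bar\Lambda$ of a general leaf $\Lambda$ sweeps
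out a surface.}

The map $dF$ sends $\tilde{\mathcal D}$ generically onto $\ker\eta$, which has
rank two. So near a general point $x\in C_w$, with $w\in\Lambda$, the curves of
$\Lambda$ lie on a smooth germ of analytic surface. The space $\mathcal D_w$
consists of sections of a line bundle and has dimension at least two. Hence one of
its elements has a simple zero at $x$. Moving $w$ in that direction gives curves
which meet $f(C_w)$ near $f(x)$. Isolated intersections on a smooth surface
persist. Therefore, for all pairs in a nonempty open subset of
$\Lambda\times\Lambda$, the two curves meet near $f(x)$. Call a point lying on all
curves of $\bar\Lambda$ a base point. There are finitely many, and $f(x)$ is not
one of them. So two general curves of $\bar\Lambda$ meet outside the base points.

Suppose that $\bar\Lambda$, of dimension $n$, sweeps out $V$. The fibers of
$\mathcal C_{\bar\Lambda}\to V$ have dimension $n-2$ over a dense open set, and at
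most $n-1$ away from the base points. Take a general curve of $\bar\Lambda$ and
remove the base points. Its inverse image has dimension at most $n-1$, so it does
not dominate $\bar\Lambda$. This is a contradiction.

\step{3} The surface of Step 2 has the tangent planes $\ker\eta$ along the curves
of $\Lambda$. Hence $\bar\Lambda$ is tangent to $\mathcal D$, and
$\dim\bar\Lambda=\dim\Lambda$. Thus the general leaves are algebraic. After
shrinking $W$ they are the fibers of a smooth morphism $W\to B$. The tangent space
of $B$ is $T_wW/\mathcal D_w\subset H^0(Q)$. \qed

\subsection{Special normal sheaves}

\begin{cor}\label{cor:special}
Let $W$ be a family of curves on a $3$-fold with $\dim W\ge2g+2$, and suppose that
$H^1(N_f)\ne0$ for its general member. Then Theorem~\ref{thm:surface} applies with
a subsheaf $Q\subset K_C$, and $\dim B\le g$. Any smooth projective model $S$ of
the surface swept out by a general fiber is birationally ruled, and
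\begin{equation}\label{eq:k}
k:=(-K_S.C)\ge\dim W-2g+1 .
\end{equation}
If $g\ge2$ and $\nu(W)\ge 2g-1$, then $S$ is rational.
\end{cor}

\begin{proof}
By Serre duality there is a nonzero map $N_f\to K_C$. Its image $Q$ has
$h^0(Q)\le g$. The fibers of $W\to B$ have dimension at least
$\dim W-g\ge g+2$, and Lemma~\ref{lem:onsurface} gives \eqref{eq:k}.

Suppose that $S$ is ruled over a curve $\Gamma$ of positive genus. Then $C$ covers
$\Gamma$. Covers of degree at least two of irrational curves have at most $2g-2$
moduli. If the degree is one, then $C\simeq\Gamma$ is constant along the fiber, and
$\nu(W)\le\dim B\le g$. In both cases $\nu(W)<2g-1$.
\end{proof}

We shall combine this with a standard fact of adjunction theory.

\begin{lem}\label{lem:adj}
Let $S$ be the minimal resolution of a surface in a projective space, and $H$ the
hyperplane class. Suppose that $S$ is neither $\PP^2$ with $(H^2)\le4$ nor a
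$\PP^1$-bundle whose fibers map to lines. Then $K_S+H$ is nef. If moreover $S$ is
rational and $H\not\sim-K_S$, then $(K_S+H.\,C)\ge\gon C$ for the general member of
any family of curves on $S$ of dimension at least two.
\end{lem}

\begin{proof}
If $K_S+H$ is not nef, then it is negative on a $K_S$-negative extremal ray. By
minimality this ray is not a $(-1)$-curve, and the other two types of ray give the
excluded cases. In the second assertion, $(K_S+H.\,H)>0$ by the Hodge index
theorem. The Kawamata--Viehweg vanishing and Riemann--Roch give
$h^0(K_S+H)\ge2$. A pencil in $|K_S+H|$ is not constant on $C$, since $C$ moves in
a family of dimension at least two.
\end{proof}

\section{Application to Hilbert schemes}\label{sec:hilb}

\subsection{The number of moduli}\label{sec:moduli}

We prove Theorem~\ref{thm:moduli}\,(1). Assume that $H^1(N_{C/V})\ne0$ and
$\nu:=\nu(W)\ge 2g+4$. Curves of gonality at most $4$ have at most $2g+3$ moduli,
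so $\gon C\ge5$.

By Corollary~\ref{cor:special}, $C$ maps to a smooth rational surface $S$. If we
take a resolution of the surface swept out, this map is an embedding. Contracting a
$(-1)$-curve $E$ with $(C.E)\le1$ keeps $C$ smooth, so we assume that there is no
such curve. Write $K=K_S$. By \eqref{eq:k},
\begin{equation}\label{eq:k5}
k\ge\nu-2g+1\ge5 .
\end{equation}
In particular $(C^2)=2g-2+k>0$, and $C$ is nef. Put
$$D=C+2K,\qquad\text{so that}\qquad (D^2)=2g-2-3k+4(K^2).$$
The divisor $D$ is nef. Indeed it is nonnegative on all $(-1)$-curves. If it were
negative on another extremal ray, then $C$ would be a plane curve of degree at most
$5$, or would meet the fibers of a ruling in at most $3$ points.

The Kodaira--Spencer map of $W$ factors through $H^1(T_S(-\log C))$. We have
$H^2(T_S(-\log C))=0$, because $H^2(T_S)=H^1(N_{C/S})=0$. A vector field tangent to
$C$ vanishes on $C$, so it is a section of $T_S(-C)$. Such a section is zero. This
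is clear for $S=\PP^2$. Otherwise restrict it to a general fiber $F$ of a ruling,
where $T_S|_F=\OO(2)\oplus\OO$ and $(C.F)\ge5$. Hence
\begin{equation}\label{eq:nu}
\nu\le\chi(N_{C/S})-\chi(T_S)=g+9+k-2(K^2)=2g+8-\frac{k+(D^2)}2 .
\end{equation}
In particular $k+(D^2)\le8$.

We claim that $(D^2)>0$. If $D\equiv0$, then either $C$ is a plane sextic and
$k=18$, or $C$ meets the fibers of a ruling in $4$ points. Both are impossible. If
$D\not\equiv0$ and $(D^2)=0$, then $2(D.K)=-(D.C)<0$, so $h^0(D)\ge2$. By the Hodge
index theorem, the moving part of $|D|$ is composed with a free pencil whose fiber
$F$ is numerically proportional to $D$. Then $(K.F)=-2$ and $(C.F)=4$, again a
contradiction.

If $\nu\ge2g+5$, then \eqref{eq:k5} gives $k\ge6$ and \eqref{eq:nu} gives
$k+(D^2)\le6$. This contradicts the claim. Hence $\nu=2g+4$, and
\begin{equation}\label{eq:border}
k\ge5,\qquad 1\le(D^2)\le8-k .
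\end{equation}
Finally $D$ is nef and big, so $\chi(K+D)=h^0(K+D)\ge0$. Since
$2(D.K)=(D^2)-(D.C)$, this reads $(D.C)\le3(D^2)+4$. As $(D.C)=2g-2-k$, we get
$$2g\le 6+k+3(D^2)\le20 . \qquad\Box$$

Since $3g-3>2g+4$ for $g\ge8$, this also proves Theorem~\ref{thm:petri}\,(1) for
$g\ge8$.

\subsection{Genus seven}\label{sec:seven}

The remaining case of Theorem~\ref{thm:petri}\,(1) is a consequence of the
following.

\begin{prop}\label{prop:seven}
Let $W$ be a component of $\Hilb^{sc}V$ which dominates $\MM_7$, and suppose that
$H^1(N_{C/V})\ne0$ for its general member. Then $W$ is generically smooth of
dimension $18$, and $\chi(N_{C/V})=17$.
\end{prop}

\begin{proof}
We have $\nu=18=2g+4$, and we keep the notation of \S\ref{sec:moduli}.

\step{1} {\em The surface.}

By \eqref{eq:border} and $(D^2)=12-3k+4(K^2)$, the triple $(k,(D^2),(K^2))$ is
$(5,1,1)$ or $(6,2,2)$. In the second case $h^0(-K)\ge3$, and $|-K|$ cuts out a
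$g^2_6$ on $C$. A general curve of genus $7$ has none. So we are in the first case,
where $(D.K)=-3$ and $h^0(D)\ge3$. The moving part of $|D|$ has intersection number
one with $D$. Hence it is not composed with a pencil, and it equals $D$ by the Hodge
index theorem. Thus $h:=D$ defines a birational morphism $S\to\PP^2$, the blow-up
of eight points, possibly infinitely near, and $C\sim h-2K$.

The fibers of $W\to B$ have dimension at most $g-1+k=11$, and
$\dim B\le h^0(Q)\le7$. Since $\dim W\ge18$, equality holds throughout. So $Q=K_C$,
the map $T_bB\to H^0(K_C)$ is an isomorphism, and each fiber is dense in $|C|$.
This linear system is free, because $\deg N_{C/S}=17\ge2g$ and $H^1(\OO_S)=0$.

Let $R$ be the divisorial part of the degeneracy scheme of the differential of
$S\dashrightarrow V$. A general $C$ avoids any given finite set. Hence there is an
exact sequence
$$0\longrightarrow N_{C/S}(R)\longrightarrow N_{C/V}\longrightarrow K_C
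\longrightarrow0 .$$
We get $17+(R.C)=\chi(N_{C/V})\le\dim W=18$. If $(R.C)=0$, then $h^0(N_{C/V})=18$
and we are done. From now on we assume $(R.C)=1$ and derive a contradiction.

The eight points depend on at least $18-11=7$ of their $8$ moduli. So they are
either in general position, or general on one of the divisors where this fails: two
points infinitely near, three collinear, six on a conic, or eight on a cubic
singular at one of them. In all these cases $-K$ is nef and $S$ has at most one
$(-2)$-curve \cite{Demazure}. An irreducible curve $\Gamma$ with
$(h-2K.\,\Gamma)\le1$ must be this $(-2)$-curve. Therefore $R$ is the proper
transform of a line through three of the points, and $(R^2)=-2$.

Put $M=K+C$, so that $(M.R)=1$. Both $M$ and $C=K+(C-K)$ are very ample by Reider's
theorem \cite{Reider}. Indeed $(C^2)\ge10$ and $(C-K)^2\ge10$. The only effective
divisors of degree at most two with respect to $C$ are $R$, $2R$, and curves of
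degree two with odd self-intersection. None of these is an exception in that
theorem, for $C$ or for $C-K$.

\step{2} {\em The contact form.}

We may assume that the surfaces form a smooth family $\mathcal S\to B$, with a
divisor $\mathcal R$ formed by the curves $R$ and a rational map
$\varphi:\mathcal S\dashrightarrow V$. Let $\mathcal G$ be the reflexive extension
of $\varphi^*\Omega_V$ to $\mathcal S$. It is locally free after shrinking $B$, and
it maps to $\Omega_{\mathcal S}$. The kernel $\mathcal L$ of
$\mathcal G\to\Omega_{\mathcal S/B}$ is a line bundle, whose restriction to a
general $C$ is $Q^{-1}=K_C^{-1}$.

It follows that $\mathcal L|_S=M^{-1}$. To see this, take a general Lefschetz
pencil in $|C|$. Its vanishing cycles are conjugate up to sign and generate
$H_1(C)\ne0$, so all its members are irreducible. A line bundle which is trivial on
the general member therefore comes from the base of the pencil. It is trivial on
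the exceptional curves over the base points, hence trivial.

Choose local coordinates $x_1,x_2$ along the fibers and $b_1,\dots,b_7$ on $B$. A
generator of $\mathcal L$ is a $1$-form $\theta=\sum F_j(x,b)\,db_j$. By Step 1 the
$F_j$ represent a basis of $H^0(S,M)=H^0(K_C)$. Put
$\theta_i=\partial\theta/\partial x_i$. Since $M$ is very ample,
$\theta\wedge\theta_1\wedge\theta_2$ vanishes nowhere. The terms of
$\theta\wedge(d\theta)^2$ containing $dx_1\wedge dx_2$ are
$\pm2\,dx_1\wedge dx_2\wedge\theta\wedge\theta_1\wedge\theta_2$. So
$\theta\wedge(d\theta)^2$ vanishes nowhere.

Where $\varphi$ is defined, $\theta$ is a unit times $dz_3-a_1dz_1-a_2dz_2$ for
suitable coordinates $z_i$ on $V$. Then $\theta\wedge(d\theta)^2$ is a unit times
$dz_1\wedge dz_2\wedge dz_3\wedge da_1\wedge da_2$. We conclude:
\begin{enumerate}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}
\item $\varphi$ is smooth wherever it is defined.
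\item $\gamma\wedge\theta\wedge(d\theta)^2=0$ for every local section $\gamma$ of
$\mathcal G$. Hence, if the value of $\gamma$ at a point lies in $\Omega_B$, it is
a combination of $\theta,\theta_1,\theta_2$.
\end{enumerate}

\step{3} {\em A vector field tangent to the fibers of $\varphi$.}

The sheaf $G=\mathcal G/\mathcal L$ is locally free of rank two. The determinant of
$G|_S\to\Omega_S$ has divisor $R$. So the cokernel is a line bundle $J$ on $R$,
which is a quotient of $\Omega_S|_R=\OO(2)\oplus\OO(-2)$. The kernel of
$G|_R\to\Omega_S|_R$ is $J(-R)$, of degree $\deg J+2$. By (ii) it maps to
$$\langle\theta,\theta_1,\theta_2\rangle/\langle\theta\rangle
=(T_S\otimes M^{-1})|_R=\OO(1)\oplus\OO(-3),$$
and this map is nonzero by (i). Hence $\deg J<0$, which forces $J=\Omega_R$. Thus
$\varphi$ contracts $R$. Moreover $J(-R)$ is trivial, and the displayed map is a
section of $T_R\otimes M^{-1}=\OO_R(1)$. It has a single simple zero $x_0\in R$.

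Choose the fiber coordinates $(t,r)$ so that $\mathcal R=\{r=0\}$. Then $G$ is
generated by $dr$ and $r\,dt$, and $\mathcal G$ is generated by
$$\theta,\qquad dr+\gamma_1,\qquad r\,dt+u\,\partial_t\theta+r\gamma_2 .$$
Here the $\gamma_i$ are combinations of the $db_j$, and $u|_R$ represents the above
section. Let $Z$ be a combination of the $\partial/\partial b_j$ with
$\theta(Z)=0$ and $(\partial_t\theta)(Z)=-1$. The vector field
$$\delta=(u-r\gamma_2(Z))\,\partial_t-r\gamma_1(Z)\,\partial_r+rZ$$
is killed by $\mathcal G$. So $\delta$ kills all functions coming from $V$, and
$\delta\equiv u\,\partial_t$ modulo $r$.

Next, $\varphi(\mathcal R)$ is not dense in $V$. Near a general point of $R$ write
$\varphi|_S=v+r\,w(t)+O(r^2)$. The minors of the differential vanish simply along
$R$, so $w\wedge w'\ne0$. By continuity, the covector on $V$ which induces $\theta$
annihilates the plane $\langle w,w'\rangle$. If $b\mapsto v$ were dominant, these
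covectors would span a space of dimension two as $t$ varies, because the values of
$\theta$ on $R$ do. So the planes $\langle w,w'\rangle$ would vary and contain a
common vector $w_0\ne0$. But then $w$ has constant direction modulo $w_0$, and the
plane is constant. By (i), $\mathcal R$ therefore dominates a surface
$\Theta\subset V$.

\step{4} {\em The contradiction.}

Let $z$ be a rational function on $V$ whose divisor of zeros is reduced and
contains $\Theta$. By (i), the divisor of zeros of $z$ on $\mathcal S$ is reduced.
Near a point of $R$ write $z=rf_0/f_\infty$, with $f_0,f_\infty$ coprime and not
divisible by $r$. From $\delta z=0$ we get $\delta f_0\in(f_0)$ and
$\delta f_\infty\in(f_\infty)$. As $b$ is general, the zero sets of $f_0$ and
$f_\infty$ on $\mathcal R$ are transverse to $R$. They are invariant under
$u\,\partial_t$, so they can meet $R$ only at $x_0$. Now $(z/r)|_R$ defines a
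rational section of $N_{R/S}^\vee=\OO_R(2)$. Hence it has order $2$ at $x_0$.

Near $x_0$ we may change $t$ and divide $\delta$ by a unit, so that
$\delta\equiv t\,\partial_t$ modulo $r$. On $\mathcal R$, the functions $f_0$ and
$f_\infty$ are units times $t^j$ and $t^{j-2}$, for some $j\ge2$. From $\delta z=0$
it follows that $\delta r/r\equiv-2$ modulo $(t,r)$.

There is a formal series $\alpha=t+\sum_{i\ge1}a_i(b)r^i$ with
$\delta\alpha\in(\alpha)$. Indeed, suppose that a partial sum $\alpha_i$ satisfies
$\delta\alpha_i\equiv c(b)r^i$ modulo $(\alpha_i,r^{i+1})$. Then
$\alpha_{i+1}=\alpha_i+ar^i$ satisfies
$$\delta\alpha_{i+1}\equiv(c-(1+2i)a)\,r^i \pmod{\alpha_{i+1},\,r^{i+1}},$$
and we take $a=c/(1+2i)$.

Let $f$ be a formal function with $\delta f\in(f)$, whose restriction to
$\mathcal R$ is a unit times $t^l$ with $l>0$. Then $\delta f/f\equiv l$ modulo
$(t,r)$. If $f$ were nonzero on $\{\alpha=0\}$, say of order $i$ in $r$, we would
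find $\delta f/f\equiv-2i$ instead. So $\alpha$ divides $f$. Applying this to $f_0$
and then to $f_0/\alpha$, we see that $\alpha^2$ divides $f_0$. This contradicts
the reducedness of the divisor of zeros of $z$.
\end{proof}

\subsection{Construction of obstructed tetragonal curves}\label{sec:tetra}

We prove Theorem~\ref{thm:moduli}\,(2) by means of the following special case of
the criterion of Mukai and Nasu.

\begin{thm}[{\cite[Theorem 1.6]{MN}}]\label{thm:MN}
Let $S\subset V$ be a smooth surface, $E\subset S$ a $(-1)$-curve with $N_{E/V}$
trivial, and $C\in|-K_V|_S+2E|$ a smooth curve disjoint from $E$. Suppose that the
image of $\alpha\in H^0(N_{C/V})$ in $H^0(N_{S/V}|_C)$ is the restriction of a
section in $H^0(N_{S/V}(E))\setminus H^0(N_{S/V})$. Then $\alpha$ is obstructed.
\end{thm}

Conditions (a), (b) and (c) of {\it loc.\ cit.} hold here because
$N_{S/V}(E)|_E$ is trivial, $H^0(N_{E/V}(E))=0$, and $C-2E+K_V|_S\sim0$,
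respectively.

Write $g=2n+4-s$ with $s\in\{2,3\}$, and put $c=n-2=\lfloor(g-5)/2\rfloor$. A
tetragonal curve is a complete intersection of two conic bundles in a
$\PP^2$-bundle over $\PP^1$ \cite{Schreyer,CE}. For the general one the bundle is
balanced, and the two classes are $2H-(g-5-c)F$ and $2H-cF$, where $H$ restricts
to $K_C$ and $F$ is a fiber. Both linear systems are free. So a general tetragonal
curve $C$ lies on a smooth conic bundle $S'$, and by adjunction
$$C\sim-2K_{S'}+cF,\qquad (K_{S'}^2)=9-n-s,\qquad(-K_{S'}.C)=14-2s>0 .$$
In particular $C$ deforms with $S'$. Hence the curves of this class on the blow-ups
$S'$ of $\FF_0=\PP^1\times\PP^1$ at $n+s-1$ general points dominate the tetragonal
locus, which has dimension $2g+3$.

Let $\varepsilon:S\to S'$ be the blow-up of a further general point, with
exceptional curve $E$. Contract $s$ of the exceptional curves of $S\to\FF_0$ other
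than $E$. We obtain a conic bundle $S_0$ with $n$ singular fibers and with $s$
general points $P_i$. Contracting the opposite components of its singular fibers
gives $S_0\to\FF_e$, where $e\in\{0,1\}$ and $e\equiv n$ modulo $2$. The two
contractions embed $S_0$ in
$$V_0=\FF_0\times_{\PP^1}\FF_e=\PP^1\times\FF_e ,$$
and $-K_{V_0}|_{S_0}=-2K_{S_0}+(n-2)F$. Let $V$ be the blow-up of $V_0$ at the
$P_i$. The automorphism group of $V_0$ has a dense orbit on $s$-tuples of points.
So $V$ is rigid and does not depend on $S$.

The surface $S$ lies in $V$, the bundle $N_{E/V}$ is trivial, and
$$-K_V|_S=-2K_S+cF=C-2E,\qquad N_{S/V}=\varepsilon^*(K_{S'}+C)-E .$$
Therefore $H^0(N_{S/V}(E))\simeq H^0(K_C)=H^0(N_{S/V}|_C)$. The subspace
$H^0(N_{S/V})$ has codimension one, and $H^1(N_{S/V})=H^1(N_{C/S})=0$. So the pairs
$C\subset S\subset V$ are unobstructed, and their curves form a family $W$ of
dimension $h^0(N_{C/V})-1$. The hypotheses of Theorem~\ref{thm:MN} persist under
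small deformations of the pair. Hence $\Hilb^{sc}V$ is singular at a general point
of $W$, and its dimension there is less than $h^0(N_{C/V})$. It follows that $W$ is
a generically non-reduced component. By construction $\nu(W)=2g+3$. \qed

\subsection{Examples with general moduli}\label{sec:examples}

We prove Proposition~\ref{prop:allg} and the cases $g\le4$ and $g=7$ of
Theorem~\ref{thm:petri}\,(2).

\begin{ex}\label{ex:bundle}
Let $S$ be $\PP^2$ or $\PP^1\times\PP^1$, and $o\in S$ a point. Let
$$0\longrightarrow\OO_S\longrightarrow\mathcal E\longrightarrow\mathcal I_o
\longrightarrow0$$
be the nontrivial extension. The sheaf $\mathcal E$ is locally free. Let $V$ be the
$\PP^1$-bundle of lines in $\mathcal E$.

The $3$-fold $V$ is rigid. Indeed a small deformation of $V$ is the
$\PP^1$-bundle of a small deformation of $\mathcal E$ \cite{Kodaira}. As
$H^1(\mathcal E)=0$, the section with one simple zero persists. For $S=\PP^2$, $V$
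is the hypersurface $x_0y_0+x_1y_1+x_2y_2^2=0$ in the bundle of lines of
$\OO^2\oplus\OO(-1)$. This is the blow-up of a smooth quadric $3$-fold along a
line.

Let $f_0:X\to S\setminus\{o\}$ be birational onto its image, and suppose that $o$ is
not a base point of the adjoint system. Then $f_0^*\mathcal E$ is a nontrivial
extension of $\OO_X$ by $\OO_X$. To see this, blow up $S$ away from $o$ so that
$X\subset S$. The kernel of
$\Ext^1(\mathcal I_o,\OO_S)\to\Ext^1(\mathcal I_o,\OO_X)=H^1(\OO_X)$ is a quotient
of
$$\Ext^1(\mathcal I_o,\OO_S(-X))=H^1(\mathcal I_o(K_S+X))^\vee=0 .$$

Lifts of $f_0$ to $V$ are line subbundles of $f_0^*\mathcal E$. There is exactly
one of degree zero, and the tangent space to the scheme of lifts at this point is
$\Hom(\OO_X,\OO_X)\ne0$. So the scheme of these lifts maps bijectively, with
non-reduced fibers, onto an open set of the space of maps $f_0$. In characteristic
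zero it cannot be generically reduced.

For $X$ of genus $g\ge1$, a general morphism $X\to\PP^2$ of any large degree
satisfies our hypothesis. This proves Proposition~\ref{prop:allg}. Next take smooth
plane cubics and quartics, and smooth curves of type $(2,3)$ and $(3,3)$ on
$\PP^1\times\PP^1$. They dominate $\MM_1,\MM_3,\MM_2$ and $\MM_4$, and their lifts
are embedded. This proves Theorem~\ref{thm:petri}\,(2) for $1\le g\le4$.
\end{ex}

\begin{rmk}
Let $f:X\to V$ be a general lift as above with $S=\PP^2$, and $p:X\to\PP^1$ a
general morphism of large degree. Then $(f,p)$ embeds $X$ in $V\times\PP^1$. So
Theorem~\ref{thm:petri}\,(1) fails on this $4$-fold in every genus $g\geq 7$.
\end{rmk}

For genus $7$, let $p_1,p_2,p_3$ be general points of the line
$\Gamma=\{z=0\}\subset\PP^2$, and $p_4,\dots,p_8$ general points of $\PP^2$. Let $S$
be the blow-up of the eight points, and let $R$, $C\in|h-2K_S|$ and $M=K_S+C$ be as
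in \S\ref{sec:seven}. The blow-up of $p_4,\dots,p_8$ is a quartic del Pezzo surface
$T\subset\PP^4$. On $T$ the line $\Gamma$ becomes a twisted cubic, and the conic
through $p_4,\dots,p_8$ becomes a line $\ell$. The sum $\Gamma+\ell$ is cut out by a
hyperplane $\Pi$.

\begin{lem}\label{lem:collinear}
As the points and $C$ vary, the curves $C$ dominate $\MM_7$.
\end{lem}

\begin{proof}
Let $p=C\cap R$. Our family induces all first order deformations of $(S,R+C)$.
Consider the exact sequence
$$0\to T_S(-\log R)(-C)\to T_S(-\log(R+C))\to T_C(-p)\to0 .$$
By Serre duality, a quadratic differential which annihilates the image of the
Kodaira--Spencer map is the restriction of an element of
$U=H^0(\Omega_S(\log R)\otimes M)$. We show that $\dim U\le1$, and that a nonzero
element has nonzero residue along $R$. For general $C$ its restriction then has a
pole at $p$, and the lemma follows.

An element without residue has the form $A_0dx+A_1dy+A_2dz$, where the $A_i$ are
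cubics through the eight points and $xA_0+yA_1+zA_2=0$. These cubics form a pencil
without fixed component, which has no linear syzygy. So the element is zero.

An arbitrary element of $U$ is
$$A\Bigl(dx-x\frac{dz}z\Bigr)+A'\Bigl(dy-y\frac{dz}z\Bigr)$$
with cubics $A,A'$ through $p_4,\dots,p_8$. Suppose that $p_i=(1:0:0)$. In the chart
$x=1$, $z=yr$ of the blow-up, the form is $-A\,dy/y-(A+yA')\,dr/r$. It must be
divisible by $y$, so $A$ is singular at $p_i$. In general coordinates this says that
$x(p_i)A+y(p_i)A'$ lies in the two-dimensional space $\Lambda_i\subset H^0(-K_T)$ of
cubics singular at $p_i$, for $i=1,2,3$. These three cubics are linearly dependent.
Hence $U$ injects into the kernel of
$$\Lambda_1\oplus\Lambda_2\oplus\Lambda_3\longrightarrow H^0(-K_T)=\mathbb C^5 ,$$
and it suffices to show that this map is surjective.

We have $\Lambda_1\cap\Lambda_2=0$, because no conic passes through
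$p_1,p_2,p_4,\dots,p_8$. So the tangent planes of $T$ at $p_1$ and $p_2$ meet in
one point $w$. If the map were not surjective for general $p_3$, all tangent planes
along $\Gamma$ would contain $w$. The polar forms of $w$ with respect to the
quadrics containing $T$ would then vanish on $\Gamma$, and so would be multiples of
the equation of $\Pi$. Thus $w$ would be the vertex of a cone in the pencil. After
diagonalizing the pencil, $\Pi$ would be a coordinate hyperplane, and $T\cap\Pi$
would be smooth. But $T\cap\Pi=\Gamma+\ell$.
\end{proof}

\begin{ex}\label{ex:seven}
Let $\mathbf Q$ be a general quadric containing $T$. Let $V$ be its blow-up along
$\ell$ and at $p_1,p_2,p_3$. The proper transform of $T$ is $S$, and
$$N_{S/V}=-2K_T-\ell-E_1-E_2-E_3=M .$$
Hence $N_{S/V}|_C=K_C$ and $\chi(N_{C/V})=17$.

The points $p_i$ lie on the smooth quadric surface $\mathbf Q\cap\Pi$, on distinct
lines meeting $\ell$. So $V$ depends only on the cross-ratio of $\ell$ and of the
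three lines through the $p_i$ in the ruling of $\ell$. Choose a coordinate $t$ on
$\Gamma$ with $\ell\cap\Gamma=\{0,\infty\}$. This ruling cuts out on $\Gamma$ the
fibers of $t+\kappa/t$, and $\kappa$ takes all general values as $\mathbf Q$ moves
in its pencil. The cross-ratio of $\infty$ and the three values
$t(p_i)+\kappa/t(p_i)$ is not constant in $\kappa$.

Therefore one fixed $V$, with general cross-ratio, contains a general $S$. By
Lemma~\ref{lem:collinear}, $\Hilb^{sc}V$ has a component which dominates $\MM_7$ and
has expected dimension $17$. Its dimension is at least $\dim\MM_7=18$.
\end{ex}

\section{Application to Hom schemes}\label{sec:hom}

In this section $V\subset\PP^4$ is a smooth cubic $3$-fold with hyperplane class
$H$. Consider the stack of morphisms $f:C\to V$ of degree $d$ from smooth curves of
genus $g$. Its tangent space at $f$ is $H^0(N_f)$. It is smooth at $f$ if
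$H^1(N_f)=0$, and each component has dimension at least $\chi(N_f)=2d$. The scheme
$\Hom_d(X,V)$ is its fiber over the point $X$ of the moduli stack of curves. By
generic smoothness, $\Hom_d(X,V)$ has a generically non-reduced component for
general $X$ if and only if the stack has one which dominates the moduli of curves.
So let $W$ be a dominating component and $f:C\to V$ its general member.

\subsection{Birational morphisms}

Assume that $f$ is birational onto its image. Suppose that
Theorem~\ref{thm:surface} applies, and let $S$ be the minimal resolution of the
resulting surface. We claim that
\begin{equation}\label{eq:nef}
K_S+H\ \text{is nef.}
\end{equation}
Since $\Pic V=\mathbb ZH$, the degree $(H^2)$ is divisible by $3$. This excludes
the first exception in Lemma~\ref{lem:adj}. In the second, $C$ would map
nontrivially to the surface of lines of $V$, which is embedded in the intermediate
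Jacobian \cite{CG}. But a general curve has no nonconstant map to a fixed abelian
variety. Indeed its Jacobian is zero or simple, and isogeny classes are countable.

\begin{lem}\label{lem:low}
If $g\le1$, then every quotient line bundle $Q$ of $N_f$ has $h^0(Q)\ge d$. In
particular $H^1(N_f)=0$. If $g=0$, then $N_f\simeq\OO(d-1)^{\oplus2}$.
\end{lem}

\begin{proof}
If $h^0(Q)\le d-1$, then Theorem~\ref{thm:surface} applies, and the fibers have
dimension at least $d+1$. Lemma~\ref{lem:onsurface} gives $(-K_S.C)\ge d+1$,
contrary to \eqref{eq:nef}. The other assertions follow, since
$\deg N_f=2d+2g-2$.
\end{proof}

The case $g=0$ is known; see \cite{Shen}.

\begin{prop}\label{prop:hyperplane}
If $g\ge2$ and $H^1(N_f)\ne0$, then $f$ maps into a smooth hyperplane section $S$,
its normal sheaf $N_{C/S}$ in $S$ has $H^1=0$, and $\dim W=g+d+3$.
\end{prop}

\begin{proof}
We have $\dim W\ge\max\{2d,3g-3\}$. This is at least $2g+2$: for $g\ge5$ it is
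clear, and for $g\le4$ the curve is not planar, so $d\ge g+2$ by Castelnuovo's
bound. By Corollary~\ref{cor:special}, $S$ is rational and
$$k\ge2d-2g+1,\qquad k\ge g-2 .$$
Adding the two inequalities we get
$$(K_S+H.\,C)=d-k\le\frac{g+1}2<\gon C .$$
By Lemma~\ref{lem:adj}, $H=-K_S$. So $S$ is a weak del Pezzo surface of degree $3$,
$6$ or $9$, and $k=d\le2g-1$.

There are finitely many such surfaces of degree $6$ or $9$, and each has an
automorphism group of dimension at least two. This group acts with finite
stabilizers on curves of genus $g\ge2$. By Lemma~\ref{lem:onsurface} our curves
would have at most $g-1+d-2\le3g-4$ moduli, which is too few.

So the degree is $3$, and the image of $S$ is a hyperplane section with at most
rational double points. By Lemma~\ref{lem:onsurface}, $H^1(N_{C/S})=0$, so $f$
deforms with $S$. By simultaneous resolution \cite{Brieskorn}, it deforms into a
general hyperplane section. As $f$ is a general member of a component, it lies in
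one itself, and $\dim W=4+(g-1+d)$.
\end{proof}

\begin{prop}\label{prop:only}
If $W$ is generically non-reduced, then $(g,d)=(5,8)$ or $(6,9)$.
\end{prop}

\begin{proof}
We have $H^1(N_f)\ne0$. So $g\ge2$ and Proposition~\ref{prop:hyperplane} applies.
From $2d\le g+d+3$ and $3g-3\le g+d+3$ we get $d\le g+3$ and $g\le9$. Put
$L=f^*H$. The sequence
\begin{equation}\label{eq:L}
0\longrightarrow N_{C/S}\longrightarrow N_f\longrightarrow L\longrightarrow0
\end{equation}
gives $h^0(N_f)=g-1+d+h^0(L)$ and $h^1(N_f)=h^1(L)$. Hence $h^0(L)\ge5$ and
$h^1(L)\ge1$. Since $h^0(L)h^1(L)\le g\le9$, we find
$$h^1(L)=1,\qquad h^0(L)=5,\qquad d=g+3,\qquad g\ge5 .$$
It remains to exclude $g=7,8,9$. For this we apply Theorem~\ref{thm:surface} a
second time.

Fix a general hyperplane section $S$. Let $V^+$ be the cone over $S$ in $\PP^4$,
blown up at its vertex. It contains the total space of $\OO_S(H)$. Consider the
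pairs $(f,\sigma)$, where $f$ is a member of $W$ mapping into $S$ and
$\sigma\in H^0(L)$. They form a family $W^+$ of curves on $V^+$ of dimension
$(2g+2)+5$. Their normal sheaves have Euler characteristic $(2g+2)+4$, hence nonzero
$H^1$. Also $\nu(W^+)\ge3g-7\ge2g-1$. By Corollary~\ref{cor:special}, $C$ moves on
a rational surface in the cone. Its minimal resolution $S^+$ satisfies
$(-K_{S^+}.C)\ge8$.

The map $C\to S^+\to\PP^4$ is given by the complete system $|L|$. The surface $S^+$
dominates $S$, because the curves of the fiber have more than $5$ parameters. So it
is not ruled by lines, as $S$ has only finitely many lines. It is neither a plane
nor the image of $\PP^2$ by conics, because $h^0(L)=5$. Since
$$(K_{S^+}+H.\,C)\le g-5<\gon C ,$$
Lemma~\ref{lem:adj} shows that $H=-K_{S^+}$. The map $H^0(S^+,H)\to H^0(L)$ is
injective, because a component of an anticanonical divisor has genus at most one.
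It is also surjective. So $S^+$ is a weak del Pezzo surface of degree $4$.

Such surfaces have two moduli. Hence $3g-3\le2+(g-1+d)=2g+4$, and $g=7$, $d=10$.
There are ten classes $F$ on $S^+$ with $(F^2)=0$ and $(H.F)=2$. They span
$\Pic S^+\otimes\mathbb Q$ and form five pairs with $F+F'=H$. Each has
$h^0(F)\ge2$, so $(C.F)\ge\gon C=5$. As $d=10$, equality holds for all ten. Thus
$C\equiv\frac52H$. This is impossible, since $S^+$ has a class of degree one.
\end{proof}

\subsection{Multiple covers}

\begin{prop}\label{prop:covers}
If $f$ is not birational onto its image, then $W$ is generically smooth.
\end{prop}

\begin{proof}
Write $f=u\circ p$, where $p:C\to C'$ has degree at least two and $u$ is birational
onto its image, of degree $e$. As $C$ is general, either $C'=\PP^1$, or $g=1$ and
$p$ is an isogeny. Deformations of $u$ and of $p$ induce deformations of $f$. So
both are general, and Lemma~\ref{lem:low} applies to $u$. Let $\beta$ be the degree
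of the ramification divisor of $p$. Then $\dim W=\beta+2e$, and $N_f$ is an
extension of $p^*N_u$ by a torsion sheaf of length $\beta$.

If $p$ is an isogeny, then $H^1(p^*N_u)$ is a sum of spaces $H^1(N_u\otimes\tau)$
with $\deg\tau=0$. They vanish by Lemma~\ref{lem:low}, since $e\ge3$.

If $C'=\PP^1$, put $A=p^*\OO(1)$. Then $p^*N_u=(A^{e-1})^{\oplus2}$. For $e=1$ we
get $h^0(N_f)=\beta+2=\dim W$. For $e\ge3$ we get $H^1(N_f)=0$, because
$H^0(K_C\otimes A^{-2})=0$ by Gieseker's theorem \cite{Gieseker} and the base point
free pencil trick. For $e=2$, note that by the Brill--Noether theorem a general
pencil on $C$ is complete or nonspecial. In the first case
$h^0(N_f)=\beta+4=\dim W$, and in the second $H^1(N_f)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cubic}}\label{sec:end}

The ``only if'' part is given by Propositions~\ref{prop:only} and
\ref{prop:covers}. For the converse we use the following result.

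\medskip\noindent
{\bf Beauville's theorem} (\cite{Beauville})\quad
{\it For every smooth cubic $3$-fold $V$, a general cubic surface is isomorphic to a
hyperplane section of $V$.}

\medskip
A general curve of genus $5$ is a bi-anticanonical curve on a quartic del Pezzo
surface, and a general curve of genus $6$ is one on the quintic del Pezzo surface.
In the second case blow up a general point of the curve. In both cases blow up a
general point off the curve. We obtain a cubic surface with a curve in the class of
Example~\ref{ex:5} or \ref{ex:6}. The space of such pairs is irreducible. So by
Beauville's theorem the curves of each example form a family $W_0$ on $V$ which
dominates $\MM_g$. Its dimension is $g+d+3=2d$.

The curves are disjoint from $E_6$. Hence $h^0(L)\ge h^0(-K_S+E_6)=5$, and
\eqref{eq:L} gives $h^0(N_f)>2d$. Let $W$ be a component containing $W_0$. If
$\dim W>2d$, then $H^1(N_f)\ne0$ for its general member, and
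Proposition~\ref{prop:hyperplane} gives $\dim W=2d$, a contradiction. So $W_0$ is
dense in $W$, and $W$ is generically non-reduced. \qed

\medskip
These curves are embedded, and every small deformation of $V$ is a smooth cubic.
So the cases $g=5,6$ of Theorem~\ref{thm:petri}\,(2) follow as well. The
non-reducedness of the two components of $\Hilb^{sc}V$ is also contained in
\cite{MN} and \cite{N2}, respectively, where it is proved by computing
obstructions.

The largest number of moduli of a generically non-reduced component on a $3$-fold
is now known to be $3g-3$ for $2\le g\le6$, and $2g+3$ for $g=7$ and for all
$g\ge11$. In the three remaining genera we have shown only that it is $2g+3$ or
$2g+4$.

\begin{prob}
For $g=8,9,10$, is there a $3$-fold carrying a generically non-reduced component
with $2g+4$ moduli?
\end{prob}

\begin{thebibliography}{99}
\bibitem{AC} E.~Arbarello and M.~Cornalba, Su una congettura di Petri,
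Comment. Math. Helv. {\bf 56} (1981), 1--38.
\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris,
{\it Geometry of algebraic curves}, Vols.~I and II (Vol.~II by the first three
authors), Springer, 1985 and 2011.
\bibitem{Beauville} A.~Beauville, Hyperplane sections of cubic threefolds,
arXiv:2501.07586.
\bibitem{Brieskorn} E.~Brieskorn, Die Aufl\"osung der rationalen
Singularit\"aten holomorpher Abbildungen, Math. Ann. {\bf 178} (1968), 255--270.
\bibitem{CE} G.~Casnati and T.~Ekedahl, Covers of algebraic varieties I,
J. Algebraic Geom. {\bf 5} (1996), 439--460.
\bibitem{CC} A.~Castorena and C.~Ciliberto, On a theorem of Castelnuovo and
applications to moduli, Kyoto J. Math. {\bf 51} (2011).
\bibitem{CG} H.~Clemens and P.~Griffiths, The intermediate Jacobian of the cubic
threefold, Ann. of Math. {\bf 95} (1972), 281--356.
\bibitem{Demazure} M.~Demazure, Surfaces de Del Pezzo II--V, Lecture Notes in
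Math. {\bf 777}, Springer, 1980.
\bibitem{Gieseker} D.~Gieseker, Stable curves and special divisors: Petri's
conjecture, Invent. Math. {\bf 66} (1982), 251--275.
\bibitem{Kodaira} K.~Kodaira, On stability of compact submanifolds of complex
manifolds, Amer. J. Math. {\bf 85} (1963), 79--94.
\bibitem{LRT} B.~Lehmann, E.~Riedl and S.~Tanimoto, Non-free curves on Fano
varieties, arXiv preprint, 2023.
\bibitem{MN} S.~Mukai and H.~Nasu, Obstructions to deforming curves on a
$3$-fold, I, J. Algebraic Geom. {\bf 18} (2009), 691--709; numbering as in
arXiv:math/0609284.
\bibitem{Mumford} D.~Mumford, Further pathologies in algebraic geometry,
Amer. J. Math. {\bf 84} (1962), 642--648.
\bibitem{N2} H.~Nasu, Obstructions to deforming curves on a $3$-fold, II,
arXiv:math/0609286.
\bibitem{N4} H.~Nasu, Obstructions to deforming curves on a prime Fano $3$-fold,
arXiv:1804.08362.
\bibitem{N26} H.~Nasu, Obstructions to deforming space curves lying on a complete
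intersection of quadrics, arXiv:2610.30962.
\bibitem{Reider} I.~Reider, Vector bundles of rank $2$ and linear systems on
algebraic surfaces, Ann. of Math. {\bf 127} (1988), 309--316.
\bibitem{Schreyer} F.-O.~Schreyer, Syzygies of canonical curves and special linear
series, Math. Ann. {\bf 275} (1986), 105--137.
\bibitem{Shen} M.~Shen, On the normal bundles of rational curves on Fano
$3$-folds, Asian J. Math. {\bf 16} (2012), 237--270.
\bibitem{Vakil} R.~Vakil, Murphy's law in algebraic geometry: badly-behaved
deformation spaces, Invent. Math. {\bf 164} (2006), 569--590.
\end{thebibliography}

\end{document}
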